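\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ex}{\mathcal{E}\mathrm{x}}
\newcommand{\HoOS}{\mathrm{Ho}\,\mathcal{OS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}

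\title[Coherence for symmetric monoidal bifibrations]{Smash powers and traces in any bifibration:\\ A complete coherence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Malkiewich and Ponto used a point-set rigidity theorem to show that the bicategory of parametrized spectra has a shadowed $n$-Fuller structure. The axioms of this structure are diagrams built from external products, pullbacks and pushforwards. We determine exactly which diagrams of this kind commute.

Such a diagram commutes in every symmetric monoidal bifibration if and only if it commutes for presheaves on groupoids, and if and only if it commutes for parametrized spectra. We prove this by computing the morphisms of the free symmetric monoidal bifibration. It follows that a form of rigidity, and with it the Fuller structure, holds in every symmetric monoidal bifibration. Outside the rigid range, the groups $\mathrm{Out}(F_r)$ occur as groups of formal automorphisms.
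\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Reidemeister trace of a self-map is a trace in the bicategory $\Ex$ of parametrized spectra \cite{Pon}. Malkiewich and Ponto extended this description from fixed points to periodic points in \cite{MP20}. Their argument needs the $n$-fold external smash product, the cyclic permutation of its factors and the shadow to fit together in what they call a shadowed $n$-Fuller structure. The main theorem of \cite{MP23} is that $\Ex$ has such a structure. It is proved by checking each axiom in a point-set model, where the functors involved have no automorphisms, and then passing that axiom to derived functors.

All of these functors are composites of external products, pullbacks and pushforwards, so they make sense in any symmetric monoidal bifibration (SMBF). One would like to know which diagrams between them commute because of the SMBF axioms alone. The difficulty is that the Beck--Chevalley condition is only available for homotopy pullback squares, so the functors cannot simply be composed as spans in the base category. Ponto and Shulman introduced a string diagram calculus for this setting, but omitted its general validity theorem \cite{PS}. The preprint \cite{MP18} develops a calculus of graphs that gives canonical isomorphisms within a large family of operations, and it states that every SMBF gives a Fuller structure. Its authors explain in \cite{MP23} that this route was hard to carry out and to check, and that they turned to the point-set argument for that reason.

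In this paper we give a necessary and sufficient condition. Fix a category $\bS$ with finite products. A {\bf formal diagram} is a diagram in the free SMBF over $\bS$ on some generating objects, called inputs. An input may occur more than once, and the arrows need not be invertible; for instance, they include the units and counits of the adjunctions $f_!\dashv f^*$.

\begin{thm}[\S\ref{sec:complete}]\label{intro:complete}
The following conditions on a formal diagram are equivalent.
\begin{enumerate}
\item It commutes in every SMBF over $\bS$.
\item It commutes for set-valued presheaves on groupoids, under every product-preserving functor from $\bS$ to groupoids.
\item It commutes in the homotopy category of parametrized spectra, under every product-preserving functor from $\bS$ to spaces.
\end{enumerate}
\end{thm}

In fact we compute the morphism sets of the free SMBF. Each formal operation $F$ has a generic interpretation in groupoids, containing a generic element.

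\begin{thm}[\S\ref{sec:classify}]\label{intro:classify}
Evaluation at the generic element of $F$ is a bijection from the formal morphisms $F\to F'$ to those elements of the interpretation of $F'$ that use each occurrence of an input in $F$ exactly once.
\end{thm}

Theorem \ref{thm:main} is the precise statement. We apply it in three ways. The first is a counterpart of the point-set rigidity theorem on which \cite{MP23} rests. A multi-span $C\xleftarrow{c}B\xrightarrow{a}\prod A_i$ acts by the operation $c_!a^*(X_1\boxtimes\dots\boxtimes X_n)$, and it is called rigid if $(c,a)$ is a monomorphism.

\begin{thm}[\S\ref{sec:rigid}]\label{intro:rigid}
The formal morphisms between the actions of two multi-spans correspond bijectively to the maps of multi-spans. In particular, the identity is the only formal endomorphism of the action of a rigid multi-span.
\end{thm}

The second is the main theorem of \cite{MP23} with no point-set model and no hypothesis on the SMBF. This gives a short proof of the existence statement of \cite{MP18}, and adds uniqueness.

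\begin{thm}[\S\ref{sec:fuller}]\label{intro:fuller}
For every SMBF $\cC$ over $\bS$ and every $n\geq 1$, the bicategory $\cC/\bS$ has a shadowed $n$-Fuller structure and a compatible system of base change objects. Each structure isomorphism is the only formal isomorphism with its source and target, and all of them are preserved by maps of SMBFs.
\end{thm}

The third describes what happens when rigidity fails. The operations that involve only diagonals and projections of one object are indexed by finite graphs with marked vertices.

\begin{thm}[\S\ref{sec:graphs}]\label{intro:graphs}
The formal morphisms from the operation of a graph $\Gamma$ to that of a graph $\Gamma'$ are the homotopy classes of maps $\Gamma'\to\Gamma$ relative to the marked vertices. For a connected unmarked graph of rank $r$, the formal automorphism group is $\mathrm{Out}(F_r)$.
\end{thm}

Throughout we assume the Beck--Chevalley condition for the squares used by Ponto and Shulman. Theorem \ref{intro:rigid} remains true if any further pullback squares are added. Theorem \ref{intro:complete} does not extend to arbitrary further squares, as Example \ref{ex:sheaves} shows.

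The proof is a gluing argument. We extract a system of groupoids from an arbitrary SMBF and compare the SMBF with presheaves on those groupoids. The method comes from categorical logic. Beylin and Dybjer derived Mac Lane's coherence theorem from normalization \cite{BD}, and Shulman glued the syntax of type theory along a groupoid-valued functor of global sections \cite{Shu15}, building on the groupoid model of Hofmann and Streicher \cite{HS}. The groupoids we use are a version, for comonoids, of the ones Helfer \cite{Hel} constructs from Lawvere's equality objects \cite{Law} when the fibers are cartesian; see also \cite{WW}. Theorem \ref{intro:graphs} is related to the theorem of Barkan and Steinebrunner that graph cobordisms corepresent $E_\infty$-Frobenius algebras (see \cite{Bia,BZ}), which we do not use. Free bifibrations without a monoidal structure are studied in \cite{CSZ}.

\subsection*{Organization}
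Section \ref{sec:formal} defines formal diagrams and proves a normal form lemma and a gluing lemma. Section \ref{sec:points} constructs the groupoids, and Section \ref{sec:coherence} uses them to prove Theorems \ref{intro:complete} and \ref{intro:classify}. Section \ref{sec:structures} treats rigid multi-spans and the Fuller structure. Section \ref{sec:limits} treats graphs and additional Beck--Chevalley squares.

\section{Formal diagrams}\label{sec:formal}

Let $\bS$ be a category with finite products and terminal object $\star$. We take $\bS$ to be small, enlarging the universe if necessary. Diagonals are denoted $\Delta$ and maps to $\star$ are denoted $\pi$.

\subsection{Symmetric monoidal bifibrations}
For a bifibration $\cC\to\bS$ we write $\cC(A)$ for the fiber over $A$, and $f^*$ and $f_!$ for pullback and pushforward. An arrow is {\bf vertical} if it lies over an identity. Two arrows over the same map of $\bS$ are equal if they agree after precomposition with a cocartesian arrow, or after postcomposition with a cartesian arrow. We call this {\bf testing against} that arrow.

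A commuting square in $\bS$ is {\bf exact} if the following holds: whenever a commuting square in $\cC$ lies over it, with cartesian left and right sides and cocartesian bottom, its top is cocartesian. This says that the Beck--Chevalley map of the square is invertible. The {\bf basic squares} are
\[
\begin{tikzcd}[column sep=1.9em]
A\times C\ar[r,"f\times 1"]\ar[d,"1\times g"'] & B\times C\ar[d,"1\times g"]\\
A\times D\ar[r,"f\times 1"'] & B\times D
\end{tikzcd}
\quad
\begin{tikzcd}[column sep=1.9em]
A\ar[r,"\Delta"]\ar[d,"\Delta"'] & A^2\ar[d,"1\times\Delta"]\\
A^2\ar[r,"\Delta\times 1"'] & A^3
\end{tikzcd}
\quad
\begin{tikzcd}[column sep=1.9em]
A\ar[r,"{(1,f)}"]\ar[d,"f"'] & A\times B\ar[d,"f\times 1"]\\
B\ar[r,"\Delta"'] & B\times B
\end{tikzcd}
\]
together with their transposes and the products of all these with an object of $\bS$.

\begin{defn}
A {\bf symmetric monoidal bifibration} over $\bS$ is a symmetric monoidal category $(\cC,\boxtimes,I)$ with a strict symmetric monoidal functor $\cC\to\bS$, such that the functor is a bifibration, $\boxtimes$ preserves cartesian arrows and cocartesian arrows, and the basic squares are exact.
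\end{defn}

See \cite[\S12]{Shu08} and \cite[\S3]{PS} for this notion and its indexed form. An SMBF $\cC'$ over $\bS'$ pulls back along a product-preserving functor $M\colon\bS\to\bS'$ to an SMBF $M^*\cC'$ over $\bS$.

\begin{example}\label{ex:P}
Let $\cP$ be the SMBF over small groupoids whose fibers are the categories of set-valued presheaves. Here $\boxtimes$ is the categorical product in the total category, $f^*$ is restriction, and $f_!$ is left Kan extension. The basic squares are homotopy pullbacks of groupoids, so they are exact.

A {\bf model} is a functor $M$ from $\bS$ to small groupoids that preserves finite products up to isomorphism. A map of models is a natural transformation. Each model gives an SMBF $M^*\cP$ over $\bS$.
\end{example}

\begin{example}
The homotopy categories of parametrized spectra form an SMBF $\HoOS$ over compactly generated spaces \cite{MS}, \cite[\S6]{Mal}. Its associated bicategory is $\Ex$.
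\end{example}

Each fiber $\cC(A)$ is symmetric monoidal under $X\otimes Y=\Delta^*(X\boxtimes Y)$, with unit $\one_A=\pi^*I$, and the functors $f^*$ are strong symmetric monoidal. Two arrows $u,v$ over the same map $f$ have a product $u\otimes v$ over $f$.

\begin{lem}[Projection formula]\label{lem:proj}
If $u\colon X\to X'$ is cocartesian over $f$ and $v\colon Y\to Y'$ is cartesian over $f$, then $u\otimes v$ is cocartesian.
\end{lem}

\begin{proof}
The arrow $X\otimes Y\to X\boxtimes Y'$ is cartesian over $(1,f)$, the arrow $X'\otimes Y'\to X'\boxtimes Y'$ is cartesian over $\Delta$, and $u\boxtimes\id$ is cocartesian over $f\times 1$. Use the transpose of the third basic square.
\end{proof}

\subsection{Equality objects}
Let $E_A=\Delta_!\one_A$, and let $r\colon\one_A\to E_A$ be the cocartesian arrow. In $\cP$ we have $E_A(x,y)=\mathrm{Hom}(x,y)$, with $(p,q)^*g=q^{-1}gp$, and $r$ picks out the identity arrows.

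We write pullbacks by substituting variables. For example, if $a\colon B\to A$, then $E_A(x,ab)$ is the pullback of $E_A$ along the map $B\times A\to A\times A$ given by $(b,x)\mapsto(x,ab)$. We write $\int^b$ for pushforward along the projection that forgets the variable $b$.

\begin{lem}\label{lem:graph}
Let $a\colon B\to A$ and $Y\in\cC(B\times A)$. The arrow
\[ Y(b,ab)\longrightarrow Y(b,x)\otimes E_A(x,ab) \]
over $(1,a)$, obtained by tensoring the cartesian arrow $Y(b,ab)\to Y$ with the arrow $\one_B\to E_A(x,ab)$ induced by $r$, is cocartesian.
\end{lem}

\begin{proof}
The arrow $\one_B\to E_A(x,ab)$ is a pullback of $r$ over a square isomorphic to the third basic square, so it is cocartesian. Apply Lemma \ref{lem:proj}.
\end{proof}

We therefore have the following isomorphisms in any SMBF.
\begin{enumerate}
\item[(R1)] Substitution commutes with $\otimes$ and with $\int$.
\item[(R2)] $\int^b\int^{b'}\cong\int^{b,b'}$, and $\int^b(X\otimes Y)\cong(\int^bX)\otimes Y$ if $b$ does not occur in $Y$.
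\item[(R3)] $E_A(x,y)\cong E_A(y,x)$, \ $E_{A\times A'}((x,x'),(y,y'))\cong E_A(x,y)\otimes E_{A'}(x',y')$, and $E_\star\cong\one$.
\item[(R4)] $(a_!X)(x)\cong\int^bX(b)\otimes E_A(x,ab)$.
\item[(R5)] $\int^xY(b,x)\otimes E_A(x,ab)\cong Y(b,ab)$.
\end{enumerate}
Rule (R1) uses the first basic square, (R2) uses Lemma \ref{lem:proj}, and (R3) holds because $r$ and $r\boxtimes r$ are cocartesian. Rules (R4) and (R5) come from pushing Lemma \ref{lem:graph} forward to $A$ and to $B$.

\subsection{The free SMBF}
Fix finitely many symbols $X_i$ and objects $A_i$ of $\bS$. Over a fixed base, SMBFs with chosen cartesian and cocartesian lifts are the algebras for an essentially algebraic theory, and such theories have free algebras \cite[Ch.~3]{AR}. So there is a free SMBF $\cF$ on objects $X_i\in\cF(A_i)$.

The objects of $\cF$ are the expressions built from the $X_i$ and $I$ using $\boxtimes$, $f^*$ and $f_!$. We call them {\bf formal operations}. The arrows of $\cF$ are {\bf formal morphisms}, and diagrams in $\cF$ are {\bf formal diagrams}. Formal morphisms include everything that can be constructed from the axioms, such as symmetries, units, counits, and the inverses of the Beck--Chevalley maps of basic squares.

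Given an SMBF $\cC$ with chosen lifts and inputs $X_i\in\cC(A_i)$, there is a unique functor $\cF\to\cC$ over $\bS$ that preserves the structure strictly and takes each symbol to the given input. We write it as $F\mapsto F(X)$. A formal diagram {\bf commutes in $\cC$} if its image commutes for all inputs.

\begin{defn}\label{df:pres}
A {\bf presentation} $\fp$ over $C$ consists of maps $c\colon B\to C$ and $s,t\colon B\to D$, a finite set $J$, and for each $j\in J$ an index $i(j)$ and a map $a_j\colon B\to A_{i(j)}$. Its {\bf normal form} is
\[ N(\fp)=c_!\Big((s,t)^*E_D\otimes\bigotimes_{j\in J}a_j^*X_{i(j)}\Big)\in\cF(C). \]
\end{defn}

\begin{lem}\label{lem:normal}
Every formal operation is vertically isomorphic in $\cF$ to some $N(\fp)$, where $J$ is the set of occurrences of inputs in the operation.
\end{lem}

\begin{proof}
We induct on the expression. For $X_i$ and $I$ take $D=\star$. Normal forms are clearly closed under $f_!$. They are closed under $\boxtimes$ by (R3), since $\boxtimes$ commutes with pullback and pushforward. For $f\colon C'\to C$, rules (R4) and (R1) give
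\[ (f^*N(\fp))(x)\cong\int^bE_C(fx,cb)\otimes E_D(sb,tb)\otimes\bigotimes_jX_{i(j)}(a_jb). \]
By (R3) this is a normal form, with $B$ replaced by $B\times C'$ and $D$ by $C\times D$.
\end{proof}

\subsection{Gluing}
A {\bf lax map} $\Lambda\colon\cC\to\cD$ of SMBFs over $\bS$ is a lax symmetric monoidal functor over $\bS$ that has vertical structure maps and preserves cartesian arrows. It need not preserve cocartesian arrows. For example, restriction of presheaves along a map of models $M'\to M$ is a lax map $M^*\cP\to M'^*\cP$.

\begin{lem}\label{lem:glue}
Let $\Lambda\colon\cC\to\cD$ be a lax map, and let $X_i\in\cC(A_i)$ and $Y_i\in\cD(A_i)$. Any vertical arrows $Y_i\to\Lambda X_i$ extend uniquely to vertical arrows
\[ \chi\colon F(Y)\to\Lambda F(X) \]
that form a monoidal natural transformation of functors $\cF\to\cD$.
\end{lem}

\begin{proof}
Consider the category of triples $(Y,X,\chi)$, where $\chi\colon Y\to\Lambda X$ is vertical. An arrow is a pair $(v,u)$ over a common map of $\bS$ with $\Lambda(u)\chi=\chi'v$. The lax structure of $\Lambda$ makes this category symmetric monoidal under componentwise $\boxtimes$.

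Suppose $u$ and $v$ are cartesian over $f$. Then $\Lambda u$ is cartesian, so each $\chi'$ between their targets determines a unique $\chi$ between their sources. Testing against $\Lambda u$ shows that $(v,u)$ is cartesian. Similarly, if $u$ and $v$ are cocartesian, each $\chi$ determines a unique $\chi'$, and testing against $v$ shows that $(v,u)$ is cocartesian. So we have a bifibration whose cartesian and cocartesian arrows are the componentwise ones. The remaining axioms of an SMBF hold componentwise.

The two projections preserve the structure strictly, so the universal property of $\cF$ gives $\chi$. Uniqueness follows by induction on $F$.
\end{proof}

Taking $\Lambda=\id$ shows that formal morphisms are natural in their inputs.

\section{Groupoids of points}\label{sec:points}

In this section $\cC$ is any SMBF. We construct a model $\cG$ and a lax map $\cC\to\cG^*\cP$.

\subsection{Comonoids}
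By a {\bf comonoid} we mean a cocommutative comonoid in $(\cC,\boxtimes,I)$. Its comultiplication $\delta$ lies over $\Delta$, and its counit $\varepsilon$ lies over $\pi$. In the category of comonoids, $\boxtimes$ is the product and $I$ is terminal \cite{Fox}.

\begin{lem}\label{lem:comonoid}
Let $u\colon X\to Y$ be an arrow of $\cC$. Suppose that $u$ is cartesian and $Y$ is a comonoid, or that $u$ is cocartesian and $X$ is a comonoid. Then the other object has a unique comonoid structure making $u$ a comonoid map. Moreover, $u$ is cartesian, respectively cocartesian, in the category of comonoids.
\end{lem}

\begin{proof}
The equations $(u\boxtimes u)\delta_X=\delta_Yu$ and $\varepsilon_X=\varepsilon_Yu$ determine the missing structure. In the cartesian case, we verify the comonoid axioms, and that a factorization of a comonoid map through $u$ is a comonoid map, by testing against the external powers of $u$. In the cocartesian case we test against $u$.
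\end{proof}

Thus $\one_A$ and $E_A$ are comonoids, and $r$ is a comonoid map. Every comonoid has exactly one comonoid map to $\one_A$ over each map from its base to $A$. If $L$ and $L'$ lie over the same object, a comonoid map to $L\otimes L'$ is a pair of comonoid maps to $L$ and $L'$ over the same map of $\bS$.

For $f\colon A\to A'$ there is a unique comonoid map $E_f\colon E_A\to E_{A'}$ over $f\times f$ that commutes with $r$. Because $r\boxtimes r$ is cocartesian, the two projections of $A\times A'$ induce an isomorphism
\begin{equation}\label{eq:Eprod}
E_{A\times A'}\cong E_A\boxtimes E_{A'}.
\end{equation}

\subsection{Categories of points}
Fix a comonoid $K$ over an object $B$. For each $a\colon B\to A$, define a comonoid over $B\times A$ by
\[ K_a=K(b)\otimes E_A(x,ab). \]
It has projections $q_a\colon K_a\to K$ and $e_a\colon K_a\to E_A$. Let $u_a\colon K\to\one_A$ be the unique comonoid map over $a$, and put $r_a=ru_a$. There is a comonoid map
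\[ \rho_a\colon K\to K_a\ \text{ over }(1,a),\qquad q_a\rho_a=\id,\quad e_a\rho_a=r_a, \]
and it is cocartesian by Lemma \ref{lem:graph}.

\begin{defn}
The objects of the category $\cG(A)$ are the maps $a\colon B\to A$. An arrow $p\colon a'\to a$ is a vertical comonoid map $p\colon K_{a'}\to K_a$ with $q_ap=q_{a'}$.
\end{defn}

Since $\rho_{a'}$ is cocartesian, such a $p$ is equivalent to a comonoid map $K\to K_a$ over $(1,a')$ whose first component is the identity. So we have a bijection
\begin{equation}\label{eq:e}
\begin{gathered}
e\colon\cG(A)(a',a)\xrightarrow{\ \cong\ }\{\text{comonoid maps }K\to E_A\text{ over }(a',a)\},\\
e(p)=e_a\,p\,\rho_{a'},\qquad e(\id_a)=r_a.
\end{gathered}
\end{equation}

For $f\colon A\to A'$, let $K_f\colon K_a\to K_{fa}$ be the comonoid map over $1\times f$ with $K_f\rho_a=\rho_{fa}$. It is cocartesian, because $\rho_a$ and $\rho_{fa}$ are. Testing against $\rho_a$ gives $q_{fa}K_f=q_a$ and $e_{fa}K_f=E_fe_a$. Define $\cG(f)p$ to be the unique vertical arrow with
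\[ (\cG(f)p)\,K_f=K_f\,p. \]
By uniqueness, $\cG$ is a functor from $\bS$ to categories. We also have
\begin{equation}\label{eq:enat}
e(\cG(f)p)=E_f\,e(p).
\end{equation}
Together with \eqref{eq:Eprod} and \eqref{eq:e}, this shows that $\cG$ preserves finite products.

\subsection{Presheaves}
Let $W\in\cC(B)$. If $L$ is a comonoid with a comonoid map to $K$ that lies over $\ell$, put $L^W=L\otimes\ell^*W$. A comonoid map $v\colon L\to L'$ over $K$ induces an arrow $v^W\colon L^W\to L'^W$, which is cocartesian if $v$ is, by Lemma \ref{lem:proj}. We write $v$ for $v^W$, and we identify $L^{\one}$ with $L$. The comultiplication of $L$ gives arrows
\[ \delta\colon L^{W\otimes W'}\to L^W\boxtimes L^{W'} \]
over the diagonal. They are natural in $L$, and they inherit coassociativity, cocommutativity and counitality from $L$.

For $X\in\cC(A)$ and $a\colon B\to A$, set
\[ \Lambda_W(X)(a)=\{\text{arrows }x\colon K\otimes W\to X\text{ over }a\}. \]
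Each such $x$ factors uniquely as $\hat x\rho_a$, where $\hat x\colon K_a^W\to X$ lies over $\pr_A$. For $p\colon a'\to a$ define
\[ p^*x=\hat x\,p\,\rho_{a'},\qquad\text{so that}\qquad\widehat{p^*x}=\hat x\,p. \]
This makes $\Lambda_W(X)$ a presheaf on $\cG(A)$.

\begin{lem}\label{lem:presheaf}
\leavevmode
\begin{enumerate}
\item For $u\colon X\to X'$ over $f$, the map $x\mapsto ux$ is a map of presheaves over $\cG(f)$. It is objectwise bijective if $u$ is cartesian.
\item The product $x_1*x_2=(x_1\boxtimes x_2)\delta$ is a map of presheaves
\[ \Lambda_{W_1}(X_1)\boxtimes\Lambda_{W_2}(X_2)\to\Lambda_{W_1\otimes W_2}(X_1\boxtimes X_2). \]
It is associative and commutative, with unit $\varepsilon\in\Lambda_{\one}(I)$, up to the coherence isomorphisms of $\otimes$ and $\boxtimes$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), testing against $\rho_a$ gives $\widehat{ux}\,K_f=u\hat x$. Hence
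\[ (\cG(f)p)^*(ux)=\widehat{ux}\,(\cG(f)p)\,K_f\,\rho_{a'}=\widehat{ux}\,K_f\,p\,\rho_{a'}=u(p^*x). \]
Bijectivity is the universal property of a cartesian arrow.

For (2), testing against $\rho_{(a_1,a_2)}$ gives
\[ \widehat{x_1*x_2}=(\hat x_1K_{\pr_1}\boxtimes\hat x_2K_{\pr_2})\,\delta. \]
Precompose with an arrow $p=(p_1,p_2)$. Since $\delta$ is natural and $K_{\pr_i}p=p_iK_{\pr_i}$, we get $p^*(x_1*x_2)=p_1^*x_1*p_2^*x_2$. The last statement follows from the corresponding properties of $\delta$.
\end{proof}

If $x\in\Lambda_{\one}(L)(a)$ is a comonoid map, then so is $\hat x$ by Lemma \ref{lem:comonoid}, and hence so is each $p^*x$.

\begin{lem}\label{lem:groupoid}
For $p\colon a'\to a$ in $\cG(A)$, the following hold in the presheaf $\Lambda_{\one}(E_A)$ on $\cG(A)\times\cG(A)$:
\[ (p,\id_a)^*r_a=e(p),\qquad(p,p)^*r_a=r_{a'}. \]
Consequently $(p,\id)^*e(p')=e(p'p)$ for composable arrows, and $\cG(A)$ is a groupoid.
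\end{lem}

\begin{proof}
Let $k\colon K_a\to K_{(a,a)}$ be the comonoid map over $(b,x)\mapsto(b,x,ab)$ with $k\rho_a=\rho_{(a,a)}$. By \eqref{eq:Eprod}, a comonoid map to $K_{(a,a)}$ has three components, one in $K$ and two in $E_A$. Testing against $\rho_a$ shows that the components of $k$ are $(q_a,e_a,r_aq_a)$, and that $\hat r_ak=e_a$. So $kp\rho_{a'}$ has components $(\id,e(p),r_a)$. By \eqref{eq:enat}, these are also the components of $(p,\id_a)\rho_{(a',a)}$. Therefore
\[ (p,\id_a)^*r_a=\hat r_a\,k\,p\,\rho_{a'}=e_a\,p\,\rho_{a'}=e(p). \]
Next, $p^*u_a$ is a comonoid map to $\one_A$, so it equals $u_{a'}$. Applying Lemma \ref{lem:presheaf}(1) to $r$ gives $(p,p)^*r_a=r_{a'}$.

The formula for $e(p'p)$ follows from the first identity and functoriality. By \eqref{eq:e}, there is an arrow $\bar p\colon a\to a'$ with $e(\bar p)=(\id_a,p)^*r_a$. Then
\[ e(\bar pp)=(p,\id)^*(\id,p)^*r_a=(p,p)^*r_a=r_{a'}=e(\id_{a'}). \]
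So every arrow has a left inverse, which implies that $\cG(A)$ is a groupoid.
\end{proof}

Thus $\cG$ is a model. Now let $(W_j)_{j\in J}$ be a finite family in $\cC(B)$. Order $J$, and put $W_T=\bigotimes_{j\in T}W_j$ for $T\subseteq J$.

\begin{prop}\label{prop:lax}
The presheaves
\[ \Lambda(X)=\{0\}\sqcup\coprod_{T\subseteq J}\Lambda_{W_T}(X) \]
define a lax map $\Lambda\colon\cC\to\cG^*\cP$.
\end{prop}

\begin{proof}
All restriction maps, and all maps induced by arrows of $\cC$, are defined to fix $0$. If $x$ and $x'$ lie in summands indexed by disjoint sets $T$ and $T'$, their product is $x*x'$, placed in the summand $T\sqcup T'$ by the canonical isomorphism $W_{T\sqcup T'}\cong W_T\otimes W_{T'}$. All other products are $0$. The unit is $\varepsilon$, in the summand $T=\emptyset$. The axioms follow from Lemma \ref{lem:presheaf} and coherence for the symmetric monoidal category $\cC(B)$.
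\end{proof}

\section{The coherence theorem}\label{sec:coherence}

\subsection{The generic model}
Fix a presentation $\fp$ as in Definition \ref{df:pres}. Models are again the algebras for an essentially algebraic theory. Let $M$ be the model freely generated by an object $b$ of $M(B)$ and an arrow $\gamma\colon s(b)\to t(b)$ of $M(D)$.

The objects of $M(A)$ are the maps $a\colon B\to A$, where $a$ stands for $a(b)$. To see this, let $Z$ be a product-preserving functor from $\bS$ to sets, and make it a model by inserting exactly one arrow between any two objects. Maps from $M$ to this model correspond both to natural maps $\mathrm{ob}\,M\to Z$ and to elements of $Z(B)$. So $\mathrm{ob}\,M=\bS(B,-)$ by the Yoneda lemma.

The {\bf generic inputs} are the presheaves
\[ Y_i=\coprod_{j\,:\,i(j)=i}M(A_i)(-,a_j). \]
Let $y_j\in Y_{i(j)}(a_j)$ be the identity arrow in the $j$th summand. We write $F^M$ and $x^M$ for the images in $M^*\cP$ of a formal operation $F$ and a formal morphism $x$, with these inputs.

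Each element of $F^M$ has a {\bf degree} in $\mathbb N^J$, which counts how often it uses each summand. Precisely, apply Lemma \ref{lem:glue} to the lax map $M^*\cP\to M^*\cP$ that sends every presheaf to the constant presheaf $\mathbb N^J$, with addition as its product, and send $y_j$ to the $j$th basis vector. Degree is additive under $\boxtimes$, and it is preserved by restriction and by formal morphisms. For $T\subseteq J$, let $F^M_T\subseteq F^M$ consist of the elements whose degree is the indicator function of $T$.

In $\cF(B)$, put
\[ K=(s,t)^*E_D,\qquad W_j=a_j^*X_{i(j)},\qquad\text{so that}\quad N(\fp)=c_!(K\otimes W_J). \]
The {\bf generic elements} are
\[ \xi_T=(\gamma,(y_j)_{j\in T})\in(K\otimes W_T)^M_T(b). \]

\subsection{Classification of formal morphisms}\label{sec:classify}

\begin{thm}\label{thm:main}
For every $F\in\cF(A)$, every $a\colon B\to A$ and every $T\subseteq J$, the map
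\[ \ev\colon\{\text{formal morphisms }K\otimes W_T\to F\text{ over }a\}\longrightarrow F^M_T(a),\qquad\ev(x)=x^M(\xi_T), \]
is a bijection. In particular, for $F\in\cF(C)$ we have
\[ \cF(C)(N(\fp),F)\cong F^M_J(c). \]
\end{thm}

\begin{proof}
Apply Section \ref{sec:points} to $\cC=\cF$, with the comonoid $K$ and the objects $W_j$. The source of $\ev$ is $\Lambda_{W_T}(F)(a)$.

The cartesian arrow $\kappa\colon K\to E_D$ is a comonoid map over $(s,t)$. So $\kappa=e(\gamma')$ for a unique $\gamma'\colon s\to t$ in $\cG(D)$. Let $\varphi\colon M\to\cG$ be the map of models with $\varphi(b)=\id_B$ and $\varphi(\gamma)=\gamma'$. It is the identity on objects. Restricting along $\varphi$, we regard $\Lambda$ as a lax map $\cF\to M^*\cP$.

Let $w_j\in\Lambda_{W_j}(X_{i(j)})(a_j)$ be the composite $K\otimes W_j\to W_j\to X_{i(j)}$ of the counit and the cartesian arrow. By the Yoneda lemma, $y_j\mapsto w_j$ defines maps $Y_i\to\Lambda X_i$. Lemma \ref{lem:glue} extends them to a monoidal natural transformation
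\[ \chi\colon F^M\to\Lambda F. \]
We show that $\chi$ is inverse to $\ev$.

\smallskip
\emph{Step 1: $\chi(\ev(x))=x$.} The unit of $\Lambda$ is $\varepsilon$. By naturality with respect to $\one_D\to I$, the map $\chi$ sends the unique element of $\one_D^M(t)$ to $u_t$. By naturality with respect to $r$, it sends $\id_t\in E_D^M(t,t)$ to $r_t$. In $E_D^M$ we have $\gamma=(\gamma,\id)^*\id_t$, so Lemma \ref{lem:groupoid} gives
\[ \chi(\gamma)=(\gamma',\id)^*r_t=e(\gamma')=\kappa. \]
Testing against $\kappa$ shows that $\chi$ sends $\gamma\in K^M(b)$ to $\id_K$. In the same way, it sends $y_j\in W_j^M(b)$ to the counit $K\otimes W_j\to W_j$. Since $\chi$ is monoidal, $\chi(\xi_T)$ is the composite
\[ K\otimes W_T\to K\otimes\bigotimes_{j\in T}(K\otimes W_j)\to K\otimes W_T \]
of an iterated comultiplication and counits. This is the identity. By naturality, $\chi(x^M(\xi_T))=x\circ\chi(\xi_T)=x$.

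\smallskip
\emph{Step 2: $\ev$ is a map of presheaves on $M(A)$.} For $p\colon a'\to a$ in $\cG(A)$, put
\[ \psi(p)=\ev(e(p))\in E_A^M(a',a)=M(A)(a',a). \]
We claim that for all $x\in\Lambda_{W_T}(F)(a)$,
\begin{equation}\label{eq:psi}
\ev(p^*x)=\psi(p)^*\ev(x).
\end{equation}
We have
\[ (K_a^{W_T})^M(b,z)=K^M(b)\times M(A)(z,a)\times W_T^M(b). \]
Comonoid projections are interpreted as the actual projections, because $\boxtimes$ is the product in $M^*\cP$. Hence $\rho_a$ sends $\xi_T$ to $(\gamma,\id_a,(y_j))$, and $p\rho_{a'}$ sends $\xi_T$ to $(\gamma,\psi(p),(y_j))$. The second element is the restriction of the first along the arrow $(\id_b,\psi(p))$ of $M(B\times A)$. Applying $\hat x^M$, which is a map of presheaves over $\pr_A$, proves \eqref{eq:psi}.

Next we check that $\psi\colon\cG\to M$, taken to be the identity on objects, is a map of models. It preserves identities because $\ev(r_a)=\id_a$. The map $E_f^M$ preserves identities and commutes with restriction, so it is the action of $M(f)$ on arrows. Thus \eqref{eq:enat} gives $\psi\circ\cG(f)=M(f)\circ\psi$. In particular $\psi(p,\id)=(\psi(p),\id)$. By Lemma \ref{lem:groupoid} and \eqref{eq:psi},
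\[ \psi(p'p)=\ev\big((p,\id)^*e(p')\big)=(\psi(p),\id)^*\psi(p')=\psi(p')\psi(p). \]
Finally, $\psi(\gamma')=\ev(\kappa)=\gamma$. Since $M$ is free, $\psi\varphi=\id_M$. So \eqref{eq:psi} says that $\ev$ commutes with restriction along the arrows of $M(A)$.

\smallskip
\emph{Step 3: if $y\in F^M_T(a)$, then $\chi(y)$ lies in the summand $\Lambda_{W_T}(F)$ and $\ev(\chi(y))=y$.} Both $\chi$ and $\ev$ commute with formal morphisms in the variable $F$, and with restriction along arrows of $M$. We induct on the expression $F$.
\begin{itemize}
\item If $F=I$, then $T=\emptyset$ and $\chi(y)=\varepsilon$, and $F^M$ has only one element.
\item If $F=X_i$, then $y=p^*y_j$ for some $p$ and $j$, and $T=\{j\}$. The claim follows from $\chi(y_j)=w_j$ and $\ev(w_j)=y_j$.
\item If $F=F_1\boxtimes F_2$, then $y=(y',y'')$. Degrees add, so $y'$ and $y''$ have degrees given by sets $T'$ and $T''$ that partition $T$. Hence $\chi(y)=\chi(y')*\chi(y'')$. The interpretation of $\delta$ sends $\xi_T$ to $(\xi_{T'},\xi_{T''})$, so $\ev(\chi(y))=(\ev\chi(y'),\ev\chi(y''))=y$.
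\item If $F=f^*F_1$, the cartesian arrow $F\to F_1$ induces bijections on the sources and targets of $\chi$ and $\ev$. So the claim for $F$ follows from the claim for $F_1$.
\item If $F=f_!F_1$, let $u\colon F_1\to F$ be the cocartesian arrow. Every element of a left Kan extension has the form $y=p^*(u^My')$ with $y'$ in $F_1^M$. The element $y'$ has the same degree as $y$, and the claim for $y'$ implies the claim for $y$.
\end{itemize}

This proves that $\ev$ is a bijection. The last statement is the case $T=J$ and $a=c$.
\end{proof}

Together with Lemma \ref{lem:normal}, this proves Theorem \ref{intro:classify}.

\begin{rmk}\label{rmk:extra}
Let $\cQ$ be any further class of commuting squares in $\bS$, and let $\cF_\cQ$ be the free SMBF in which they are exact. In the proof of Lemma \ref{lem:glue}, a square that is exact in $\cC$ and in $\cD$ is exact in the category of triples. So if the squares of $\cQ$ are exact in $M^*\cP$, then Theorem \ref{thm:main} holds for $\cF_\cQ$, with the same proof.
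\end{rmk}

\subsection{Completeness}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{intro:complete}]
Condition (1) implies the other two. It suffices to prove the converses for a pair of formal morphisms $\alpha,\beta\colon F\to F'$ over the same map of $\bS$.

Assume (2). By Lemma \ref{lem:normal} there is a presentation $\fp$ and a cocartesian arrow $v\colon K\otimes W_J\to F$. Since $\alpha^M=\beta^M$, we have $\ev(\alpha v)=\ev(\beta v)$. Theorem \ref{thm:main} gives $\alpha v=\beta v$. So $\alpha=\beta$ in $\cF$, and (1) holds.

Assume (3), and let $M$ be any model with any inputs $Y_i$. Taking classifying spaces gives a product-preserving functor $|M|$ from $\bS$ to compactly generated spaces. For a spectrum $X$ over $|M(A)|$, let $\Lambda(X)(a)$ be $\pi_0$ of its derived fiber at the vertex $a$. Transport along edges makes this a presheaf on $M(A)$. The external product of homotopy classes makes $\Lambda$ a lax map $|M|^*\HoOS\to M^*\cP$.

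Let $X_i$ be the fiberwise suspension spectrum of the covering space of $|M(A_i)|$ associated with $Y_i$. Then $\Lambda X_i=\mathbb Z[Y_i]$, and Lemma \ref{lem:glue} extends the inclusions $Y_i\to\mathbb Z[Y_i]$ to maps $\chi\colon F(Y)\to\Lambda F(X)$. We claim that every $F(X)$ is fiberwise connective, and that $\chi$ induces an isomorphism
\[ \mathbb Z[F(Y)]\cong\Lambda F(X). \]
This is clear for the inputs and for $I$, and it is preserved by pullback. It is preserved by $\boxtimes$, since $\pi_0$ takes smash products of connective spectra to tensor products. For a pushforward along $f$, the derived fiber at $a$ is a homotopy colimit over the homotopy fiber of $|M(f)|$, which is the classifying space of the comma groupoid $a\downarrow M(f)$. By connectivity, $\pi_0$ of this homotopy colimit is the colimit of the groups $\pi_0$ over that groupoid. This agrees with the formula for the left Kan extension, and proves the claim.

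In particular $\chi$ is injective. By naturality, $\alpha(X)=\beta(X)$ implies $\alpha(Y)=\beta(Y)$. So (2) holds.
\end{proof}

The models also detect which formal morphisms are invertible.

\begin{cor}
A vertical formal morphism that is invertible in every $M^*\cP$, for all inputs, is invertible in every SMBF. In particular, if every model takes a square in $\bS$ to a homotopy pullback, then that square is exact in every SMBF over $\bS$.
\end{cor}

\begin{proof}
Such a morphism of $\cF(C)$ induces a bijection on $\cF(C)(N(\fp),-)$ for every $\fp$, by Theorem \ref{thm:main}. Apply Lemma \ref{lem:normal} and the Yoneda lemma. For the second statement, apply the first to the Beck--Chevalley map.
\end{proof}

\section{Structures on the bicategory $\cC/\bS$}\label{sec:structures}

\subsection{Rigid multi-spans}\label{sec:rigid}
We use the terminology of \cite[\S2]{MP23}. A {\bf multi-span} from $(A_1,\dots,A_n)$ to $C$ is an object $B$ with maps $c\colon B\to C$ and $a_i\colon B\to A_i$. Its {\bf action} is the formal operation
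\[ c_!(a_1,\dots,a_n)^*(X_1\boxtimes\dots\boxtimes X_n), \]
where the $X_i$ are distinct inputs. The multi-span is {\bf rigid} if $(c,a_1,\dots,a_n)$ is a monomorphism.

A map of multi-spans is a map $h\colon B\to B'$ that commutes with all the legs. The cartesian arrow over $h$ between the two pullbacks of $X_1\boxtimes\dots\boxtimes X_n$ induces a formal morphism between the actions. This makes the action a functor.

\begin{thm}\label{thm:rigid}
The action is a fully faithful functor from the multi-spans from $(A_i)$ to $C$ into $\cF(C)$. The same holds with $\cF_\cQ$ in place of $\cF$, for any class $\cQ$ of pullback squares in $\bS$.
\end{thm}

\begin{proof}
The action of $B$ is a normal form with $D=\star$ and $J=\{1,\dots,n\}$. Its generic model is the discrete model $M=\bS(B,-)$, so the objects of $M^*\cP$ are families of sets. This model preserves pullbacks, and pullback squares of sets are exact for families of sets. So Remark \ref{rmk:extra} applies.

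The generic input $Y_i$ has one element, which lies over $a_i$. If $F$ is the action of $B'$, it follows that
\[ F^M_J(c)=\{h\colon B\to B'\mid c'h=c\text{ and }a'_ih=a_i\text{ for all }i\}. \]
The formal morphism induced by $h$ sends the generic element to $h$. Now apply Theorem \ref{thm:main}.
\end{proof}

A rigid multi-span has only one endomorphism, so this proves Theorem \ref{intro:rigid}. Call a formal operation {\bf rigid} if it is vertically isomorphic in $\cF$ to the action of a rigid multi-span.

\begin{cor}\label{cor:rigid}
Any two parallel vertical formal isomorphisms out of a rigid operation are equal.
\end{cor}

We will use two kinds of rigid operation.
\begin{itemize}
\item Take a tensor product of distinct inputs, each evaluated on a list of variables, and integrate over some of the variables that occur in these lists. This is the action of a multi-span in which $B$ has one factor for each variable. Every factor of $B$ is recovered from an input leg or from the output leg, so the multi-span is rigid.
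\item For any map $h$, the object $E(y,hx)$ is isomorphic to $(h,1)_!\one$ by Lemma \ref{lem:graph}. This is the action of a rigid multi-span with no inputs.
\end{itemize}

\subsection{Fuller structure and base change}\label{sec:fuller}
We recall the definitions from \cite[\S3]{MP23}. Let $\cB$ be a bicategory with composition $\odot$, units $U_A$, and a shadow $\sh{-}$ with rotator $\theta\colon\sh{X\odot Y}\cong\sh{Y\odot X}$. Indices are read mod $n$. A {\bf shadowed $n$-Fuller structure} on $\cB$ has three pieces of data:
\begin{itemize}
\item a pseudofunctor $\boxtimes\colon\cB^n\to\cB$, with composition constraint $m_\boxtimes$ and unit constraint $i_\boxtimes$;
\item a pseudonatural transformation with 1-cells $T_{(A_i)}\in\cB(\boxtimes A_{i+1},\boxtimes A_i)$ and invertible 2-cells $\vartheta\colon T_{(A_i)}\odot\boxtimes X_i\to\boxtimes X_{i+1}\odot T_{(B_i)}$;
\item natural isomorphisms $\tau\colon\sh{T_{(A_{i-1})}\odot\boxtimes Q_i}\to\sh{Q_1\odot\dots\odot Q_n}$, for $Q_i\in\cB(A_{i-1},A_i)$.
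\end{itemize}
These must satisfy the {\bf twist axiom}. For $R_i\in\cB(A_{i-1},B_i)$ and $S_i\in\cB(B_i,A_i)$ there are two isomorphisms
\[ \sh{T_{(A_{i-1})}\odot\boxtimes R_i\odot\boxtimes S_i}\longrightarrow\sh{S_1\odot R_2\odot\dots\odot S_n\odot R_1}. \]
One applies $m_\boxtimes,\tau,\theta$ in that order, and the other applies $\vartheta,\theta,m_\boxtimes,\tau$, with associators inserted as needed. The axiom says that they agree.

A {\bf compatible system of base change objects} is a pseudofunctor $[-]\colon\bS\to\cB$, with constraints $m_{[\,]}$ and $i_{[\,]}$, together with an invertible icon $\nu\colon\boxtimes[f_i]\cong[\prod f_i]$. One requires that $T_{(A_i)}$ be the base change object of the cyclic shift $\sigma$. One also requires that $\vartheta$, evaluated on the 1-cells $[f_i]$, correspond under $\nu$ and $m_{[\,]}$ to the identity of $[\sigma\circ\prod f_i]$.

For an SMBF $\cC$, the 0-cells of $\cC/\bS$ are the objects of $\bS$, and the hom categories are the fibers $\cC(A\times B)$. Writing $\otimes$ as juxtaposition, the operations are
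\begin{align*}
(X\odot Y)(a,c)&=\textstyle\int^bX(a,b)\,Y(b,c), & U_A&=E_A, & \sh{X}&=\textstyle\int^aX(a,a),\\
(\boxtimes X_i)(a,b)&=\textstyle\bigotimes_iX_i(a_i,b_i), & [f](b,a)&=E_B(b,fa), & T_{(A_i)}&=[\sigma].
\end{align*}
On 0-cells $\boxtimes$ is the product. By (R3), $T_{(A_i)}(x,a)\cong\bigotimes_iE(x_i,a_{i+1})$.

\begin{thm}\label{thm:fuller}
There is a unique choice of formal isomorphisms that makes these operations into a bicategory with shadow, with a shadowed $n$-Fuller structure and a compatible system of base change objects.
\end{thm}

The bicategory and its shadow are due to \cite{Shu08,PS}. We include them because the proof is the same. Once Corollary \ref{cor:rigid} is available, the argument follows the pattern of \cite[\S3]{MP23}.

\begin{proof}
For each structure isomorphism, rules (R1)--(R5) reduce both its source and its target to the operation in the following table.
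\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{associator} & \int^{b,c}X(a,b)\,Y(b,c)\,Z(c,d)\\
\text{unitors} & X(a,b)\\
\theta & \int^{a,b}X(a,b)\,Y(b,a)\\
m_\boxtimes & \int^b\bigotimes_iX_i(a_i,b_i)\,Y_i(b_i,c_i)\\
\vartheta & \bigotimes_iX_i(x_{i-1},b_i)\\
\tau & \int^a\bigotimes_iQ_i(a_{i-1},a_i)\\
i_\boxtimes,\ i_{[\,]} & E(a,a')\\
m_{[\,]} & E(c,gfa)\\
\nu & E(b,(\prod f_i)a)
\end{array}
\]
For example, the source and target of $\vartheta$ are
\[ \int^a\bigotimes_iE(x_i,a_{i+1})\,X_i(a_i,b_i)\qquad\text{and}\qquad\int^y\bigotimes_iX_{i+1}(x_i,y_i)\,E(y_i,b_{i+1}), \]
and (R5) eliminates each $a_i$ and each $y_i$. The source of $\tau$ is
\[ \int^{a,y}\bigotimes_iE(a_i,y_{i+1})\,Q_i(y_i,a_i), \]
and (R5) eliminates each $y_i$. Every operation in the table is rigid. So each structure isomorphism exists as a formal isomorphism, and it is unique by Corollary \ref{cor:rigid}. It is natural in its inputs by Lemma \ref{lem:glue}.

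Substituting formal operations for the inputs of a formal morphism gives a formal morphism. So each axiom is an equation between two parallel vertical formal isomorphisms. The same rules reduce their common source as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{pentagon} & \int^{b,c,d}X(a,b)\,Y(b,c)\,Z(c,d)\,W(d,e)\\
\text{triangle} & \int^bX(a,b)\,Y(b,c)\\
\text{shadow, associativity} & \int^{a,b,c}X(a,b)\,Y(b,c)\,Z(c,a)\\
\text{shadow, unit} & \int^aX(a,a)\\
\boxtimes\text{, associativity} & \int^{b,c}\bigotimes_iX_i(a_i,b_i)\,Y_i(b_i,c_i)\,Z_i(c_i,d_i)\\
\boxtimes\text{, units} & \bigotimes_iX_i(a_i,b_i)\\
\vartheta\text{, composition} & \int^b\bigotimes_iX_i(x_{i-1},b_i)\,Y_i(b_i,c_i)\\
\vartheta\text{, unit} & E(x,\sigma a)\\
\text{twist} & \int^{a,b}\bigotimes_iR_i(a_{i-1},b_i)\,S_i(b_i,a_i)\\
\text{axioms for }[-]\text{ and }\nu & E(y,hx)\text{ for some map }h
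\end{array}
\]
The last row includes the compatibility of $\nu$ with $\vartheta$. All of these operations are rigid, so all of the axioms hold by Corollary \ref{cor:rigid}.
\end{proof}

\begin{rmk}
The theorem applies to $\HoOS$ and to its fiberwise and equivariant versions \cite[\S\S6--7]{Mal}, and so it recovers the corresponding existence statements of \cite{MP23}. We make no claim here about point-set formulas for the structure isomorphisms.

The proof also allows the cyclic shift to be replaced by any permutation $\sigma$. For $Q_i\in\cC(A_{\sigma^{-1}i}\times A_i)$, there is a unique formal isomorphism from $\sh{[\sigma]\odot\boxtimes Q_i}$ to the external product, over the cycles of $\sigma$, of the shadows $\sh{Q_i\odot Q_{\sigma i}\odot\cdots}$. Indeed, both reduce to the rigid operation $\int^a\bigotimes_iQ_i(a_{\sigma^{-1}i},a_i)$.
\end{rmk}

\subsection{Maps of bifibrations}
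A {\bf map of SMBFs} over $\bS$ is a lax map that is strong monoidal and preserves cocartesian arrows. When the base categories differ and are related by a product-preserving functor, we first pull the target back along that functor.

\begin{prop}\label{prop:maps}
A map of SMBFs $H\colon\cC\to\cD$ induces a strong shadow functor $\cC/\bS\to\cD/\bS$. There are natural isomorphisms $\boxtimes HX_i\cong H(\boxtimes X_i)$ and $[f]\cong H[f]$, and under these $H$ preserves every structure isomorphism of Theorem \ref{thm:fuller}.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:glue} to the identity maps of the objects $HX_i$. By induction on $F$, each $\chi\colon F(HX)\to HF(X)$ is an isomorphism. The uniqueness in that lemma shows that the map $\chi$ of a composite operation is the composite of the maps $\chi$ of its parts.

Taking $F$ to be $\odot$, $U_A$, $\sh{-}$, $\boxtimes$ and $[f]$ gives the required isomorphisms. Naturality of $\chi$ with respect to the associator, the unitors and $\theta$ gives the axioms of a strong shadow functor. Naturality with respect to the other structure isomorphisms gives the last statement.
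\end{proof}

This completes the proof of Theorem \ref{intro:fuller}. For geometric fixed points, the compatibility with the Fuller structure is not treated in \cite[\S7]{MP23}. Proposition \ref{prop:maps} supplies it whenever geometric fixed points are given as a map of homotopy SMBFs; compare \cite[\S9]{MP20}.

\section{The limits of rigidity}\label{sec:limits}

\subsection{The case of graphs}\label{sec:graphs}
Let $\bS$ be the free category with finite products on one object $A$. Its objects are the powers $A^V$ for finite sets $V$, and a model is determined by the single groupoid $M(A)$.

Fix finite sets $V_0,\dots,V_n$ with disjoint union $\partial$, and inputs $X_i$ over $A^{V_i}$ for $1\leq i\leq n$. Let $\Gamma$ be a finite graph whose vertex set $V$ contains $\partial$. We call the elements of $\partial$ the marked vertices. Define an operation over $A^{V_0}$ by
\[ N(\Gamma)=\int^{(x_v)_{v\notin V_0}}\ \bigotimes_{\text{edges }v\to w}E_A(x_v,x_w)\otimes\bigotimes_{i=1}^nX_i\big((x_v)_{v\in V_i}\big). \]
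Every formal operation over $A^{V_0}$ that uses each input once is isomorphic to one of these. This follows from Lemma \ref{lem:normal}, using (R4) and (R5) to attach extra edges until the marked vertices are distinct.

\begin{thm}\label{thm:graphs}
There is a bijection between the vertical formal morphisms $N(\Gamma)\to N(\Gamma')$ and the homotopy classes of maps $\Gamma'\to\Gamma$ relative to $\partial$. It preserves identities and reverses composition.
\end{thm}

\begin{proof}
The generic model $M$ of $N(\Gamma)$ corresponds to the free groupoid $\Pi\Gamma$ on $\Gamma$, which is the fundamental groupoid on the vertices. The generic inputs are represented by the marked vertices.

By the formula for left Kan extension, an element of $N(\Gamma')^M_J(c)$ is an isomorphism class of pairs consisting of a functor $g\colon\Pi\Gamma'\to\Pi\Gamma$ and an arrow $g(v)\to v$ for each $v\in\partial$. Since the marked vertices are distinct, we can change $g$ by a natural isomorphism so that these arrows are identities. We are left with the functors that fix $\partial$, modulo the natural isomorphisms that are the identity on $\partial$. Graphs are aspherical, so these are the homotopy classes relative to $\partial$. Theorem \ref{thm:main} now gives the bijection, and the generic element corresponds to the identity.

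Suppose $\alpha\colon N(\Gamma)\to N(\Gamma')$ corresponds to $g$, and $\beta\colon N(\Gamma')\to N(\Gamma'')$ corresponds to $h$. Then $g$ is a map of generic models $M'\to M$. Apply Lemma \ref{lem:glue} to restriction along this map. The resulting $\chi$ acts by postcomposition with $g$, and it commutes with $\beta$. So
\[ \ev(\beta\alpha)=\beta^M(g)=\beta^M(\chi(\id))=\chi(h)=gh.\qedhere \]
\end{proof}

The homotopy automorphisms of a connected graph of rank $r$ form the group $\mathrm{Out}(F_r)$. If one vertex is marked, they form $\mathrm{Aut}(F_r)$. This proves Theorem \ref{intro:graphs}.

\begin{example}
The shadow of the unit, $\sh{U_A}=\int^aE_A(a,a)$, is the operation of a circle. Its formal endomorphisms form the multiplicative monoid $\mathbb Z$, and these are pairwise distinct in $\Ex$ by Theorem \ref{intro:complete}.

Likewise, $\Delta^*\Delta_!\one_A$ is the operation of a circle with one marked vertex, so it has a nontrivial formal automorphism. In a point-set model, where all pullback squares are exact, the same operation is isomorphic to $\one_A$ and is rigid. Point-set rigidity alone therefore does not imply that a diagram commutes in the homotopy category.
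\end{example}

\subsection{Additional exact squares}
One may ask whether Theorem \ref{intro:complete} holds for $\cF_\cQ$ with $\cQ$ arbitrary, if we use only the models in which the squares of $\cQ$ are exact. It does not.

\begin{example}\label{ex:sheaves}
Let $P=[0,1]$. Let $Z$ be the union of two copies of $P\times P$ along the diagonal, with fold map $g\colon Z\to P\times P$ and sections $s_1$ and $s_2$. Take $\bS$ to be a small full subcategory of compact Hausdorff spaces that contains $P$ and $Z$ and is closed under finite products. Let $\cQ$ consist of the one square whose upper left corner is $P$ and whose other corners are $\star$. Its exactness says that $\pi_!\pi^*\cong\id$ for $\pi\colon P\to\star$.

The sections give vertical formal morphisms
\[ \alpha_k\colon\one_{P\times P}\to\one_Z\to g_!\one_Z,\qquad k=1,2, \]
where the first arrow is cartesian over $s_k$ and the second is cocartesian. If the square is exact in $M^*\cP$, then $M(P)$ is nonempty and connected, and so is $M(P\times P)$. The maps $\alpha_1$ and $\alpha_2$ agree at the diagonal objects, because $s_1\Delta=s_2\Delta$. By connectedness they agree everywhere.

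Now let $\cC(A)$ be the opposite of the category of sheaves of rational vector spaces on $A$, with direct image as pushforward. This is an SMBF by proper base change and the projection formula \cite[\S2.5]{KS}. The square is exact because $P$ is connected. Here $\alpha_1$ and $\alpha_2$ are the two restriction maps $g_*\mathbb Q_Z\to\mathbb Q_{P\times P}$, and they differ on every stalk off the diagonal.
\end{example}

\end{document}
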